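\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{On the representation for dynamically consistent nonlinear
evaluations: without domination or monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

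\noindent\textbf{Abstract:}
We study the representation of dynamically consistent nonlinear evaluations by
backward stochastic differential equations (BSDEs) in a Brownian filtration. We
prove that an $\R^n$-valued evaluation of bounded claims is bounded and continuous
with respect to the terminal value and the dividends if and only if it is the
solution operator of a well-posed BSDE. No domination, growth rate, monotonicity,
convexity or translation invariance is assumed. The generator is unique and grows
at most quadratically in $z$. It is a function, continuous off a meagre set, whose
jumps are filled in; an example shows that this filling cannot be avoided. We also
answer a question of Zheng and Li on domination with two arbitrary moduli of
continuity.

\section{Introduction}

Peng \cite{P97} used BSDEs to define the dynamically consistent nonlinear
expectations known as $g$-expectations. Coquet et al. \cite{CHMP} proved a first
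converse: a translation invariant $\cF$-expectation dominated by the
$g$-expectation with generator $\mu|z|$ is itself a $g$-expectation. Royer
\cite{Ro} and Cohen \cite{Co} carried this result to other filtrations. Hu et al.
\cite{HMPY} treated quadratic generators under several domination conditions, and
Zheng and Li \cite{ZL1} treated uniformly continuous ones. In the convex case,
Delbaen et al. \cite{DPR} obtained a dual representation without domination, and
Zheng \cite{Z25} obtained a BSDE representation from a two-sided quadratic bound.
Zheng \cite{Z23} represented $\cF$-expectations with independent increments, in
dimension one with locally Lipschitz generators and in dimension $n$ with Lipschitz
generators. In all these results the generator is independent of $y$.

Dependence on $y$ appears with the $\cF$-evaluations of Peng \cite{P05}, who
represented those dominated by the BSDE with generator $\mu|y|+\mu|z|$. Ferrari et
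al. \cite{FLRZ} recently gave a counterpart of his theorem for acceptance sets.
Zheng and Li \cite[Theorem 6.1]{ZL} weakened Peng's condition to
\begin{equation}\label{dom}
\cE_{s,t}[X]-\cE_{s,t}[X']\le \cE^{\mu,\phi}_{s,t}[X-X'],
\end{equation}
where the right side has generator $\mu|y|+\phi(|z|)$ and $\phi$ is a modulus of
continuity. They asked in \cite[Remark 6.5(iii)]{ZL} whether $\mu|y|$ can be
replaced by a second modulus.

Behind these works is Peng's question whether every sufficiently regular
evaluation comes from a BSDE. A domination condition prescribes the modulus of the
generator in advance, and it relies on the order of the real line. Here we show
that a qualitative condition is necessary and sufficient. Call an evaluation
\emph{stable} if its value process is bounded for bounded terminal values and
dividends, and converges uniformly in probability when these converge boundedly in
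measure. Our main result, Theorem \ref{main}, is the following.

\begin{quote}
\emph{In every dimension $n$, the stable evaluations with $\cE_{s,t}[0]=0$ are
exactly the solution operators of well-posed BSDEs. The generator is unique and
has at most quadratic growth in $z$.}
\end{quote}

At a discontinuity of the generator the BSDE is read as an inclusion, in the sense
of Krasovskii (see \cite{Ha}; multivalued generators occur already in \cite{PR}).
Corollary \ref{cor} determines when the generator is a continuous function.
Condition \eqref{dom} implies stability, and the solution operators of Lipschitz
systems, which need not be monotone, are also stable. Quadratic growth is a
conclusion of the theorem, which agrees with the ill-posedness of superquadratic
equations found in \cite{DHB}.

One might hope for more, namely that continuity in the terminal value alone yields
an ordinary generator. This is false. Example \ref{ex1} is a stable, monotone,
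translation invariant scalar evaluation which lies between two Lipschitz
$g$-expectations and is represented by no measurable function. Example \ref{ex2}
shows that neither the dividends nor the uniformity in time can be removed from
the definition of stability. Finally, Theorem \ref{two} answers the question of
Zheng and Li affirmatively, for all pairs of moduli.

Our proof differs from those of \cite{P05,ZL} in the following points.
\begin{itemize}
\item[(i)] Without an order there are no supermartingales and no upcrossing
inequality. We use instead that a value process cannot make a predictable move in
a short time (Lemma \ref{fast}). With a counting argument, this gives continuous
paths.
\item[(ii)] There is no dominating BSDE from which to inherit a Doob--Meyer
decomposition. The same counting argument gives the semimartingale property and a
quadratic bound on the drift (Propositions \ref{semi} and \ref{quad}).
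\item[(iii)] A singular drift is excluded by paying it out as a predicted
dividend (Lemma \ref{corr}). This also shows that the generator is single valued
at generic points.
\item[(iv)] We solve no BSDE under $\cE$. The graph of the generator is obtained
as a random closed set, as in the theory of decomposable sets of Hiai and Umegaki
\cite{HU}.
\end{itemize}

The paper is arranged as follows. Section 2 defines generators and
$g$-evaluations. Section 3 introduces stable evaluations and proves path
continuity. Section 4 gives an optional stopping theorem, and Section 5 a
semimartingale decomposition. Section 6 contains the main theorem and the
examples. Section 7, which is independent of Sections 4--6, treats domination with
two moduli.

\section{Generators and $g$-evaluations}

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$,
and fix $T>0$ and $n\ge1$. Let $\lambda=dP\times dt$ on the predictable
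$\sigma$-field $\mathcal P$ of $\Omega\times(0,T]$. We write $\cT$ for the
stopping times bounded by $T$, and $\cT^0$ for those with finitely many values.
The spaces $L^\infty(\cF_\tau)$ and $L^\infty_\cF=L^\infty(\mathcal P,\lambda)$
consist of $\R^n$-valued variables and processes. A \emph{step process} has the
form
\begin{equation}\label{step}
K=\sum_{i<p}k_i1_{(t_i,t_{i+1}]},\qquad 0=t_0<\dots<t_p=T,\quad
k_i\in L^\infty(\cF_{t_i}).
\end{equation}
A sequence converges \emph{boundedly} if it is uniformly bounded and converges in
measure ($P$ or $\lambda$). Each $K\in L^\infty_\cF$ is a bounded limit of step
processes of no larger norm. We call $(\xi,K)\in L^\infty(\cF_T)\times L^\infty_\cF$
\emph{data} of \emph{size} $\|\xi\|_\infty\vee\|K\|_\infty$, and \emph{step data}
if $K$ is a step process. Uniform convergence on $[0,T]$ in probability is
abbreviated ucp, and $\Var$ denotes total variation.

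A \emph{clock} is a finite, continuous, adapted, nondecreasing process starting
from $0$. A \emph{weight} is a finite, nonnegative, left continuous, adapted,
nondecreasing process on $(0,T]$. We use Aumann's selection theorem
\cite[Chapter 18]{AB}: a $\mathcal P\otimes\mathcal B(\R^k)$-measurable set has a
predictable selection $\lambda$-a.e.\ on its projection.

\begin{definition}
A \emph{generator} assigns a nonempty compact convex set
$g(\omega,t,y,z)\subset\R^n$ to each $(\omega,t)$ and
$(y,z)\in\R^n\times\R^{n\times d}$, subject to the following conditions.
\begin{itemize}
\item (A1). The set $\{(\omega,t,y,z,a):a\in g(\omega,t,y,z)\}$ is
$\mathcal P\otimes\mathcal B$-measurable, and its $(\omega,t)$-sections are closed.
\item (A2). For each $R>0$ there are a weight $\gamma$ and a predictable
$\alpha\ge0$ with $\int_0^T\alpha_tdt<\infty$ a.s.\ such that, $\lambda$-a.e.,
$|a|\le\alpha_t+\gamma_t|z|^2$ whenever $|y|\le R$ and $a\in g(t,y,z)$.
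\item (A3). $0\in g(t,0,0)$, $\lambda$-a.e.
\end{itemize}
Generators which agree outside a $\lambda$-null set are identified.
\end{definition}

By (A1) and (A2), a single valued generator is continuous in $(y,z)$. For data
$(\xi,K)$ consider the BSDE
\begin{equation}\label{bsde}
V_t=\xi+\int_t^Ta_rdr-\int_t^TZ_rdB_r,\qquad
a_t\in g(t,V_t-K_t,Z_t)\quad\lambda\text{-a.e.}
\end{equation}
A \emph{solution on $[s,T]$} is a bounded continuous adapted $V$ for which
\eqref{bsde} holds on $[s,T]$ with predictable $a,Z$ satisfying
$\int_s^T(|a|+|Z|^2)dt<\infty$ a.s. If $K$ is RCLL, then $Y=V-K$ solves the usual
BSDE of \cite{P05,ZL} with cumulative dividends $K$ and terminal value $\xi-K_T$.

\begin{definition}
A generator $g$ is \emph{well posed} if
\begin{itemize}
\item[(i)] for all $s$ and all data, \eqref{bsde} has exactly one solution on
$[s,T]$;
\item[(ii)] the solutions $\cV^g(\xi,K)$ on $[0,T]$ are uniformly bounded for data
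of bounded size, and bounded convergence of the data implies ucp convergence to
the solution for the limiting data.
\end{itemize}
The \emph{$g$-evaluation} of $X\in L^\infty(\cF_t)$ is then
$\cE^g_{s,t}[X]:=\cV^g_s(X,X1_{(t,T]})$, $s\le t$.
\end{definition}

By (A3), the solution with data $(X,X1_{(t,T]})$ equals $X$ on $[t,T]$. Hence
$\cE^g_{\cdot,t}[X]$ is the only bounded solution on any $[s,t]$ of the equation
with $K=0$ and terminal value $X$.

We need two lemmas. The first is a local variant of the stability argument of
Kobylanski \cite{Ko}.

\begin{lemma}\label{conv}
Let $V^m=V_0^m+A^m+\int Z^mdB$ and $V=V_0+A+\int ZdB$ be continuous
semimartingales with $V^m\to V$ ucp. Suppose that
$|dA^m|\le d\kappa+\gamma|Z^m|^2dt$ for one clock $\kappa$ and one weight
$\gamma$. Then $\int_0^T|Z^m-Z|^2dt\to0$ in probability. In particular, along a
subsequence, $Z^m\to Z$ $\lambda$-a.e.\ and $\int_0^T\sup_m|Z^m|^2dt<\infty$ a.s.
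\end{lemma}

\begin{proof}
Choose $N$ and $\theta\in\cT$, with $P(\theta<T)$ as small as we wish, so that
$\kappa$, $\gamma$, $\Var(A)$ and $\int|Z|^2dt$ are at most $N$ on $(0,\theta]$.
For $0<\rho\le1/(8N)$ let $\theta_m=\theta\wedge\inf\{t:|V_t^m-V_t|\ge\rho\}$.
It\^o's formula for $|V^m-V|^2$ gives
\[
I:=E\int_0^{\theta_m}|Z^m-Z|^2dt\le\rho^2+2\rho(2N+2N^2+2NI).
\]
This also holds at all earlier stopping times, so by localization we may absorb
the last term. Thus $I\le C_N\rho$. Since $P(\theta_m<\theta)\to0$ and $\rho$ is
arbitrary, the first assertion follows. For the second, take a subsequence with
$\sum_m\int_0^T|Z^m-Z|^2dt<\infty$ a.s.
\end{proof}

\begin{lemma}\label{count}
Let $\sigma_1\le\sigma_2\le\cdots$ be stopping times with values in
$F\cup\{\infty\}$, where $F\subset[0,T]$ is finite, and suppose that they increase
strictly while finite. Let each finite $\sigma_k$ carry an
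$\cF_{\sigma_k}$-measurable label $\ell_k\in\{1,\dots,M\}$. Let $\tau_k$ be the
first finite $\sigma_j$, $j>k$, with label $\ell_k$, and $\tau_k=\infty$ if there
is none. Then for each integer $N\ge1$ there is $k\le N$ with
\[
P(\sigma_k<\infty=\tau_k)+E[\tau_k\wedge T-\sigma_k\wedge T]\le M(1+T)/N .
\]
\end{lemma}

\begin{proof}
Each label has at most one last occurrence, and the intervals $(\sigma_k,\tau_k]$
with a given label are disjoint. So the sum over $k$ of the left side is at most
$M(1+T)$.
\end{proof}

\section{Stable dynamically consistent evaluations}

\begin{definition}\label{eval}
An \emph{evaluation} is a system of operators
$\cE_{s,t}:L^\infty(\cF_t)\to L^\infty(\cF_s)$, $0\le s\le t\le T$, satisfying
\begin{itemize}
\item[(i)] $\cE_{t,t}[X]=X$;
\item[(ii)] Consistency: $\cE_{r,s}[\cE_{s,t}[X]]=\cE_{r,t}[X]$ for $r\le s\le t$;
\item[(iii)] 0-1 law: $1_A\cE_{s,t}[X]=1_A\cE_{s,t}[1_AX]$ for $A\in\cF_s$.
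\end{itemize}
It is \emph{normalized} if $\cE_{s,t}[0]=0$ for all $s\le t$.
\end{definition}

These are Peng's axioms without monotonicity. Following \cite[Section 5]{P05}, we
define the \emph{value process} $V=\cV(\xi,K)$ of step data, with $K$ as in
\eqref{step}, by
\begin{equation}\label{rec}
V_T=\xi,\qquad V_t=k_i+\cE_{t,t_{i+1}}[V_{t_{i+1}}-k_i],\quad t\in[t_i,t_{i+1}].
\end{equation}
By consistency, it does not depend on the partition. In the notation of
\cite{P05,ZL}, with $K$ taken right continuous,
$V_t=\cE_{t,T}[\xi-K_T;K]+K_t$. If $\cE$ is normalized, then
\begin{equation}\label{back}
\cE_{s,t}[X]=\cV_s(X,X1_{(t,T]}).
\end{equation}
We call $\cE$ \emph{stable} if the following two conditions hold.
\begin{itemize}
\item (S1). For each $r$ there is a constant $\Lambda(r)$ such that
$|\cV_t(\xi,K)|\le\Lambda(r)$ for all $t$ and all step data of size at most $r$.
\item (S2). If step data $(\xi_m,K^m)$ converge boundedly to some data, then
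\[
\esssup_{t\in[0,T]}|\cV_t(\xi_m,K^m)-\cV_t(\xi_l,K^l)|\longrightarrow0
\quad\text{in probability as }m,l\to\infty .
\]
\end{itemize}
The essential supremum is that of a family of random variables. No regularity of
paths is assumed.

\begin{remark}\label{rem}
(i) An $\cF$-evaluation satisfying the hypotheses of \cite[Theorem 6.1]{ZL} is
stable on bounded variables. Indeed, (S2) follows from
\cite[Proposition 3.6]{ZL}, and (S1) from
\cite[Corollary 3.8, Remark 2.2 and Lemma 2.6]{ZL}.

(ii) If $g$ is well posed, then $\cE^g$ is a normalized stable evaluation. The
axioms follow from (A3) and uniqueness on subintervals. For step data, the same
uniqueness shows that $\cV^g$ satisfies \eqref{rec}, so $\cV^g$ is the value
process of $\cE^g$.

(iii) Normalization costs nothing. Put $Y^0_t=\cE_{t,T}[0]$. Then
$\cE_{s,t}[X+Y^0_t]-Y^0_s$ is a normalized evaluation with value process
$\cV-Y^0$, and it is stable if $\cE$ is.
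\end{remark}

\emph{Until the end of Section 5, $\cE$ is a normalized stable evaluation.} An
\emph{elementary trajectory} is a pair $(Y,V)$ with $V=\cV(\xi,K)$ and $Y=V-K$ for
some step data. The pair $(0,0)$ is one. Given two pairs $(Y^1,V^1)$, $(Y^2,V^2)$,
a vector $c\in\R^n$ and a $\{0,1\}$-valued process $H$, the \emph{switched pair} is
\begin{equation}\label{switch}
\Big(HY^1+(1-H)Y^2,\ c+\int_0^\cdot HdV^1+\int_0^\cdot(1-H)dV^2\Big).
\end{equation}

\begin{lemma}\label{elem}
{\rm(i)} If the two pairs are elementary trajectories and $H$ is a step process,
then \eqref{switch} is an elementary trajectory.

{\rm(ii)} Let $\sigma\in\cT^0$ and $c\in L^\infty(\cF_\sigma)$. If $K,K'$ are step
processes with $K'=K+c$ on $(\sigma,T]$, then
\begin{equation}\label{shift}
\cV(\xi+c,K')=\cV(\xi,K)+c\quad\text{on }[\sigma,T].
\end{equation}
\end{lemma}

\begin{proof}
Use a common partition, containing the values of $\sigma$ in case (ii). In (i),
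the difference of the two components of \eqref{switch} is constant in time and
$\cF_{t_i}$-measurable on $(t_i,t_{i+1}]$, and \eqref{rec} follows from the 0-1
law. Assertion (ii) follows by backward induction in \eqref{rec}, with the 0-1 law
applied to $\{\sigma\le t_i\}$.
\end{proof}

The next lemma takes the place of the comparison theorem.

\begin{lemma}\label{fast}
For all $R,\eps>0$ there is $\eta=\eta(R,\eps)>0$ with the following property. Let
$(Y,V)$ be an elementary trajectory, $\sigma\le\tau$ in $\cT^0$, and
$J\in L^\infty(\cF_\sigma)$. Suppose that $|J|\le R$, that $|Y|\le R$ and
$|V-V_\sigma|\le R$ on $(\sigma,\tau]$, and that
\[
E[\tau-\sigma]+E|V_\tau-V_\sigma-J|\le\eta .
\]
Then $E[\esssup_t1_{\{\sigma\le t\le\tau\}}|V_t-V_\sigma-J|]\le\eps$. In particular
$E|J|\le\eps$.
\end{lemma}

\begin{proof}
Set
\[
\xi=V_\tau-V_\sigma-J,\qquad
K=(V_{\cdot\wedge\tau}-V_\sigma-J)1_{(\sigma,T]}-Y1_{(\sigma,\tau]} .
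\]
Switch between $(Y,V)$ and $(0,0)$ with $H=1_{(\sigma,\tau]}$, and then use
\eqref{shift} with $c=-J$. This shows that $(\xi,K)$ are step data and that
$\cV(\xi,K)=V-V_\sigma-J$ on $[\sigma,\tau]$. These data have size at most $3R$.
Since $K=\xi$ on $(\tau,T]$,
\[
E|\xi|+E\int_0^T|K|dt\le(1+T+3R)\eta .
\]
Now $\cV(0,0)=0$. By (S1) and by (S2) for sequences interlaced with $(0,0)$, we
have $E[\esssup_t|\cV_t(\xi,K)|]\le\eps$ for all such data once $\eta$ is small.
\end{proof}

\begin{lemma}\label{paths}
The value process of any step data has a continuous version.
\end{lemma}

\begin{proof}
Let $(Y,V)$ be elementary with $|Y|,|V|\le R$. Fix $\delta,\eps>0$ and let
$\eta=\eta(2R,\eps)$. For a finite set $F\subset[0,T]$ containing $0$, put
\[
\sigma_1=0,\qquad
\sigma_{k+1}=\min\{t\in F:t>\sigma_k,\ |V_t-V_{\sigma_k}|>\delta\}.
\]
Divide the ball of radius $R$ into $M$ Borel sets of diameter at most $\eta/2$,
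and label $\sigma_k$ by the set containing $V_{\sigma_k}$. Choose $N$ with
$(2R+1)M(1+T)/N\le\eta/2$, and $k\le N$ by Lemma \ref{count}. Then Lemma
\ref{fast} applies to $\sigma_k\wedge T$, $\tau_k\wedge T$ and $J=0$. Since
$\sigma_{k+1}\le\tau_k$, it gives $P(\sigma_{N+1}<\infty)\le\eps/\delta$, where $N$
does not depend on $F$.

Every interval $(u,v]$ with $u,v\in F$ and $|V_v-V_u|>2\delta$ contains some
$\sigma_j$. Let $F$ increase to the dyadic points of $[0,T]$. Almost surely, for
each $\delta$, the number of disjoint such intervals is bounded. Hence $V$ has
one-sided limits along the dyadic points. The right limits, with $\bar V_T=V_T$,
define an adapted RCLL process $\bar V$. For $t<T$, apply Lemma \ref{fast} with
$\sigma=t$, dyadic $\tau\downarrow t$ and $J=\bar V_t-V_t$. This gives
$\bar V_t=V_t$ a.s., and we take $V=\bar V$.

Let $\theta$ be the first time of a jump larger than $\delta$, or $T$ if there is
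none, and let $J=V_\theta-V_{\theta-}$. In a Brownian filtration $\theta$ is
predictable. So there are $\sigma'_m\le\tau'_m$ in $\cT^0$, both tending to
$\theta$, with $\sigma'_m<\theta\le\tau'_m$ for all large $m$ a.s. Then
$V_{\tau'_m}-V_{\sigma'_m}\to J$. Also $J_m:=E[J|\cF_{\sigma'_m}]\to J$, because
all martingales are continuous. Lemma \ref{fast} gives $E|J_m|\to0$, so $J=0$. As
$\delta$ is arbitrary, $V$ is continuous.
\end{proof}

\section{Optional stopping theorem for value processes}

For general data, define $\cV(\xi,K)$ as the ucp limit of $\cV(\xi,K^m)$, where
the step processes $K^m$ converge boundedly to $K$. By (S2), the limit exists and
does not depend on the sequence.

\begin{lemma}\label{ext}
The process $\cV(\xi,K)$ is continuous and satisfies the bound in {\rm(S1)}. If
$(\xi_m,K^m)\to(\xi,K)$ boundedly, then $\cV(\xi_m,K^m)\to\cV(\xi,K)$ ucp. Lemma
\ref{elem}{\rm(ii)} holds for all $\sigma\in\cT$ and $K,K'\in L^\infty_\cF$.
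\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{paths} and a diagonal argument.
For the third, take $\sigma_m\downarrow\sigma$ in $\cT^0$ and step processes
$K^m\to K$, $L^m\to K'$ boundedly. Apply \eqref{shift} to $K^m$ and
$L^m1_{(0,\sigma_m]}+(K^m+c)1_{(\sigma_m,T]}$, and let $m\to\infty$.
\end{proof}

\begin{definition}
Let $Y\in L^\infty_\cF$, and let $V$ be continuous and adapted. The pair $(Y,V)$
is a \emph{trajectory} if, for every $\tau\in\cT$ such that $V_{\cdot\wedge\tau}$
is bounded,
\begin{equation}\label{traj}
V_{\cdot\wedge\tau}=\cV\big(V_\tau,\ V_{\cdot\wedge\tau}-Y1_{(0,\tau]}\big).
\end{equation}
It is \emph{bounded} if $V$ is bounded. We write $(Y^m,V^m)\to(Y,V)$ if $Y^m\to Y$
boundedly and $V^m\to V$ ucp.
\end{definition}

\begin{theorem}\label{stop}
The bounded trajectories are exactly the pairs $(V-K,V)$ with $V=\cV(\xi,K)$ for
some data $(\xi,K)$.
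\end{theorem}

\begin{proof}
A bounded trajectory has this form by \eqref{traj} with $\tau=T$. Conversely, for
step data and $\tau\in\cT^0$, \eqref{traj} is Lemma \ref{elem}(i) with
$H=1_{(0,\tau]}$. In general, approximate $K$ by step processes and $\tau$ from
above in $\cT^0$, and use Lemma \ref{ext}.
\end{proof}

\begin{lemma}\label{ops}
{\rm(i)} A limit of trajectories is a trajectory.

{\rm(ii)} The switched pair \eqref{switch} of two trajectories is a trajectory if
$H$ is a step process, or if $H=1_{(\sigma,\tau]}$ with $\sigma\le\tau$ in $\cT$.

{\rm(iii)} Lemma \ref{fast} holds for all trajectories and all $\sigma\le\tau$ in
$\cT$.
\end{lemma}

\begin{proof}
(i) Let $(Y^m,V^m)\to(Y,V)$ and let $V_{\cdot\wedge\tau}$ be bounded. Write
\eqref{traj} for $(Y^m,V^m)$ at $\tau_m=\tau\wedge\inf\{t:|V_t^m-V_t|\ge1\}$. Since
$P(\tau_m=\tau)\to1$, the data converge boundedly, and Lemma \ref{ext} applies.

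(ii) By Theorem \ref{stop}, each trajectory is a limit of bounded ones, obtained
by stopping, and each bounded trajectory is a limit of elementary ones. So for a
step process $H$ the claim follows from Lemma \ref{elem}(i) and (i). For
$H=1_{(\sigma,\tau]}$, approximate $\sigma$ and $\tau$ in $\cT^0$.

(iii) Repeat the proof of Lemma \ref{fast}, using (ii) and Lemma \ref{ext}.
\end{proof}

\section{Semimartingale decomposition of value processes}

For a bounded trajectory $(Y,V)$, a partition $0=t_0<\dots<t_p=T$ and a constant
$\gamma>0$, set
\[
\Delta_i=V_{t_{i+1}}-V_{t_i},\quad b_i=E[\Delta_i|\cF_{t_i}],\quad
v_i=E[|\Delta_i|^2|\cF_{t_i}],\quad S_\gamma=\sum_{i<p}(|b_i|-\gamma v_i)^+ .
\]
If $S_\gamma$ were large for large $\gamma$, we could select increments with
almost the same direction and almost no noise, and assemble them into a fast
predictable move. The next lemma makes this precise.

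\begin{lemma}\label{drift}
For all $R,\eps>0$ there are constants $\gamma,N>0$ such that
$P(S_\gamma>N)\le\eps$ for every trajectory and every partition with $|Y|\le R$
and $|V-V_{t_i}|\le2R$ on each $[t_i,t_{i+1}]$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1/2)$ with $9\rho+(4R+8)\rho^2\le\eta(2R+3,\eps)$, and let
$\gamma=\rho^{-2}$. Divide the unit sphere of $\R^n$ into nonempty Borel sets
$O_1,\dots,O_M$ of diameter at most $\rho$, and pick $e_\ell\in O_\ell$. Say that
the index $i$ has \emph{type} $\ell$ if $|b_i|>\gamma v_i$ and
$b_i/|b_i|\in O_\ell$. This event is in $\cF_{t_i}$, and on it
\begin{equation}\label{small}
|b_i|^2\le v_i<\rho^2|b_i|,\qquad\text{hence}\qquad |b_i|<\rho^2 .
\end{equation}
Let $s_j^\ell$ be the sum of $|b_i|$ over the indices $i<j$ of type $\ell$. Mark
$t_j$ with the label $\ell$ if
$\lfloor s_j^\ell\rfloor>\lfloor s_{j-1}^\ell\rfloor$. A time receives at most one
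label. Let $\sigma_k$ be the $k$th marked time, or $\infty$ if there is none.
There are $\sum_\ell\lfloor s_p^\ell\rfloor\ge S_\gamma-M$ marked times. Fix an
integer $N_0\ge M(1+T)/\rho$. Lemma \ref{count} gives $k\le N_0$ with
\begin{equation}\label{choice}
P(\sigma_k<\infty=\tau_k)+E[\tau_k\wedge T-\sigma_k\wedge T]\le\rho .
\end{equation}
It suffices to prove $P(\sigma_k<\infty)\le\eps$, for then $N=N_0+M$ works.

Let $H_i=1$ if $\sigma_k\le t_i<\tau_k$ and $i$ has type $\ell_k$, and let $H_i=0$
otherwise. Let $H$ be the corresponding step process, and put
\[
W=\int_0^\cdot HdV,\qquad J=e_{\ell_k}1_{\{\sigma_k<\infty\}},\qquad
L_j=\sum_{i<j}H_i(\Delta_i-b_i).
\]
By \eqref{small}, $\sum H_i|b_i|\le1+\rho^2$, and this sum is at least $1-\rho^2$
on $\{\tau_k<\infty\}$. Thus $|\sum H_ib_i-J|$ is at most $3\rho$ outside
$\{\sigma_k<\infty=\tau_k\}$, and at most $3$ everywhere. The martingale $L$
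satisfies $E|L_p|^2\le E\sum H_iv_i\le2\rho^2$. With \eqref{choice}, we get
$E|W_T-J|\le8\rho$.

Stop the trajectory $(HY,W)$ at the first $t_j$ with $|L_j|>1$. By Doob's
inequality, such a time exists with probability at most $2\rho^2$. The stopped
process $W'$ is bounded by $2R+3$, and
\[
E|W'_T-J|\le8\rho+2(2R+4)\rho^2 .
\]
It vanishes up to $\sigma_k\wedge T$ and is constant after $\tau_k\wedge T$. By
\eqref{choice}, the choice of $\rho$ and Lemma \ref{ops}(iii),
$P(\sigma_k<\infty)=E|J|\le\eps$.
\end{proof}

\begin{proposition}\label{semi}
For every trajectory $(Y,V)$, the process $V$ is a semimartingale. Moreover, Lemma
\ref{ops}{\rm(ii)} holds with $H=1_D$ for every predictable set $D$.
\end{proposition}

\begin{proof}
By stopping, assume $|Y|,|V|\le R$. Fix $\eps>0$ and take $\gamma,N$ from Lemma
\ref{drift}. Sampling $V$ whenever it has moved by $1/(4\gamma)$ gives an adapted
RCLL process $U$ of finite variation with $|U|\le R$ and $|V-U|\le1/(4\gamma)$.
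Choose $N'$ with $P(\Var(U)_T>N')\le\eps$. For a given partition, let $\nu$ be the
first $j<p$ with
\[
\sum_{i\le j}(|b_i|-\gamma v_i)^+>N\quad\text{or}\quad\Var(U)_{t_j}>N',
\]
and let $\nu=p$ if there is none. Then $\{\nu>i\}\in\cF_{t_i}$,
$P(\nu<p)\le2\eps$, and
\begin{equation}\label{bv}
\sum_{i<\nu}|b_i|\le N+\gamma\sum_{i<\nu}v_i .
\end{equation}
We have
\[
|\Delta_i|^2=|V_{t_{i+1}}|^2-|V_{t_i}|^2-2U_{t_i}\cdot\Delta_i
-2(V_{t_i}-U_{t_i})\cdot\Delta_i ,
\]
and summation by parts gives $|\sum_{i<\nu}U_{t_i}\cdot\Delta_i|\le2R^2+RN'$.
Therefore
\[
E\sum_{i<\nu}v_i\le5R^2+2RN'+\frac1{2\gamma}E\sum_{i<\nu}|b_i| .
\]
With \eqref{bv}, this bounds $E\sum_{i<\nu}(v_i+|b_i|)$ independently of the
partition. For $\cF_{t_i}$-measurable $h_i$ with $|h_i|\le1$,
\[
E\Big|\sum_{i<\nu}h_i\cdot\Delta_i\Big|
\le E\sum_{i<\nu}|b_i|+\Big(E\sum_{i<\nu}v_i\Big)^{1/2}.
\]
As $P(\nu<p)\le2\eps$ and $\eps$ is arbitrary, the integrals against $V$ of step
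processes bounded by $1$ are bounded in probability. By the
Bichteler--Dellacherie theorem \cite[Chapter VIII]{DM}, $V$ is a semimartingale.

The sets $D$ for which the last assertion holds form a monotone class, by Lemma
\ref{ops}(i) and dominated convergence for stochastic integrals. By Lemma
\ref{ops}(ii), this class contains an algebra generating $\mathcal P$.
\end{proof}

We now write $V=V_0+A+\int ZdB$, with $A$ continuous and of finite variation.

\begin{proposition}\label{quad}
For each $R>0$ there are a clock $\kappa^R$ and a weight $\gamma^R$ such that every
trajectory with $|Y|\le R$ satisfies
\begin{equation}\label{qb}
|dA|\le d\kappa^R+\gamma^R|Z|^2dt .
\end{equation}
\end{proposition}

\begin{proof}
Cut a trajectory at the successive times at which $V$ has moved by $R$. By Lemma
\ref{ops}(ii), it is enough to treat trajectories with $|Y|,|V|\le R$. Fix $\eps$
and take $\gamma,N$ from Lemma \ref{drift}. For a finite family
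$F=\{(Y^j,V^j)\}$ of such trajectories, let $\kappa^F$ be the clock whose measure
is the least nonnegative measure dominating all $|dA^j|-\gamma|Z^j|^2dt$. We claim
that
\begin{equation}\label{kF}
P(\kappa^F_T>N)\le\eps .
\end{equation}
By localization, assume that all $\Var(A^j)_T$ and $\int_0^T|Z^j|^2dt$ are
bounded. Fix a dyadic partition into intervals $I$, and a finer dyadic partition
$(t_i)$. On each $(t_i,t_{i+1}]$, switch to the first member of $F$ which
maximizes $|b_i^j|-\gamma v_i^j$. Lemma \ref{drift} applies to the resulting
trajectory, for which
\[
S_\gamma\ge\sum_I\max_j\Big(\Big|\sum_{(t_i,t_{i+1}]\subset I}b_i^j\Big|
-\gamma\sum_{(t_i,t_{i+1}]\subset I}v_i^j\Big)^+ .
\]
As the fine mesh tends to zero, the two inner sums converge in $L^1$ to
$\int_IdA^j$ and $\int_I|Z^j|^2dt$. (The sums of the squared increments of $A^j$
and of $\int|Z^j|^2dt$ tend to zero in $L^1$.) Hence
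\[
P\Big(\sum_I\max_j\Big(\Big|\int_IdA^j\Big|-\gamma\int_I|Z^j|^2dt\Big)^+>N\Big)
\le\eps .
\]
When the intervals $I$ are refined, the sum increases to $\kappa^F_T$, by pathwise
differentiation with respect to $dt+\sum_j|dA^j|$. This proves \eqref{kF}.

The measures $d\kappa^F$ increase with $F$. Choose increasing families $F_k$ such
that $\kappa_t:=\lim_k\kappa_t^{F_k}$ equals $\esssup_F\kappa_t^F$ for rational
$t$. The process $\kappa$ takes values in $[0,\infty]$ and is adapted,
nondecreasing and left continuous. For $\theta=T\wedge\inf\{t:\kappa_t>N\}$ we have
$\kappa_\theta\le N$ and, by \eqref{kF}, $P(\theta<T)\le\eps$. On $[0,\theta]$ the
differences $\kappa-\kappa^{F_k}$ are nondecreasing, so the convergence is uniform
and $\kappa_{\cdot\wedge\theta}$ is a clock. For every $F$, the processes
$\kappa^{F\cup F_k}$ also converge to $\kappa$ at rational times. Therefore
$d\kappa^F\le d\kappa$ on $[0,\theta]$, and \eqref{qb} holds there with $\kappa$
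and the constant $\gamma$.

Do this for $\eps=2^{-m}$, obtaining $\theta_m,\kappa^{(m)},\gamma_m$, where we may
take $\gamma_m$ increasing. Put $\bar\theta_0=0$ and
$\bar\theta_m=\max_{l\le m}\theta_l$, and use $d\kappa^{(m)}$ and $\gamma_m$ on
$(\bar\theta_{m-1},\bar\theta_m]$. Almost surely $\bar\theta_m=T$ for large $m$,
so this defines a clock and a weight.
\end{proof}

The clock $\kappa^R$ might have a singular part. The next lemma allows us to
remove a part of the drift while changing the data only slightly.

\begin{lemma}\label{corr}
Let $V=\cV(\xi,K)$ for data of size at most $r$, let $R=\Lambda(r+1)+r+1$, and let
$\kappa$ be a clock with $\kappa_T\le1$. Suppose that to each bounded trajectory
$(Y',V')$ with $|Y'|\le R$ there is assigned a continuous adapted process
$C=C(Y',V')$, with $C_0=0$, such that
\begin{itemize}
\item[\rm(a)] $|dC|\le d\kappa$, and $(Y',V'-C)$ is a trajectory;
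\item[\rm(b)] the increments of $C$ after any stopping time depend only on $Y'$
and on the increments of $V'$ after that time.
\end{itemize}
Then there are bounded trajectories $(Y^m,V^m)$ with $|Y^m|\le R$ and
\[
\big(Y^m,\ V^m-C(Y^m,V^m)\big)\to(V-K,V).
\]
\end{lemma}

\begin{proof}
Fix $m$. Let $\tau_i=T\wedge\inf\{t:\kappa_t\ge i/m\}$ for $0\le i<m$, and
$\tau_m=T$. For $c_i\in L^\infty(\cF_{\tau_i})$ with $|c_i|\le1/m$, put
\[
Q=\sum_{i<m}c_i1_{(\tau_i,T]},\quad V^m=\cV\Big(\xi+\sum_{i<m}c_i,\ K+Q\Big),
\quad Y^m=V^m-K-Q .
\]
These data have size at most $r+1$. So $|Y^m|\le R$, and $C^m=C(Y^m,V^m)$ is
defined. By \eqref{shift} and (b), the increments of $C^m$ after $\tau_i$ do not
depend on $c_0,\dots,c_i$. We can therefore choose $c_{m-1},\dots,c_0$, in this
order, so that
\[
c_i=E[C^m_{\tau_{i+1}}-C^m_{\tau_i}|\cF_{\tau_i}].
\]
The bound $|c_i|\le1/m$ is preserved by (a). The variables
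$c_i-(C^m_{\tau_{i+1}}-C^m_{\tau_i})$ are martingale differences bounded by $2/m$.
By Doob's inequality, $\sum_ic_i-C_T^m$ and $\sup_t|Q_t-C_t^m|$ are $O(m^{-1/2})$
in $L^2$. By (a) and \eqref{traj},
\[
V^m-C^m=\cV\Big(\xi+\sum_{i<m}c_i-C_T^m,\ K+Q-C^m\Big).
\]
These data converge boundedly to $(\xi,K)$. Lemma \ref{ext} gives
$V^m-C^m\to V$ ucp, and then $Y^m\to V-K$ boundedly.
\end{proof}

Let $\alpha^R$ be a predictable density of the absolutely continuous part of
$\kappa^R$.

\begin{theorem}\label{ito}
Every trajectory satisfies $dV=-a\,dt+Z\,dB$, with $a,Z$ predictable and
$\int_0^T(|a|+|Z|^2)dt<\infty$ a.s. For each $R>0$,
\begin{equation}\label{ab}
|a|\le\alpha^R+\gamma^R|Z|^2\qquad\lambda\text{-a.e.\ on }\{|Y|\le R\}.
\end{equation}
\end{theorem}

\begin{proof}
By stopping, let $V=\cV(\xi,K)$, and take $R$ as in Lemma \ref{corr}. Let
$\sigma\le\tau$ be the hitting times of two consecutive integers by $\kappa^R$,
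truncated at $T$. Define $C(Y',V')$ as the singular part of
$\int1_{(\sigma,\tau]}dA'$. It equals $\int1_DdV'$ for a predictable
$\lambda$-null set $D$. Since $1_{D^c}Y'=Y'$ in $L^\infty_\cF$, Proposition
\ref{semi} shows that $(Y',V'-C)$ is a trajectory. By \eqref{qb}, Lemma \ref{corr}
applies with $d\kappa=1_{(\sigma,\tau]}d\kappa^R$.

We obtain semimartingales $\hat V^m\to V$ ucp which satisfy \eqref{qb} and
\[
|d\hat A^m|\le(\alpha^R+\gamma^R|Z^m|^2)dt\quad\text{on }(\sigma,\tau].
\]
By Lemma \ref{conv}, $\int_0^T|Z^m-Z|^2dt\to0$ in probability, so $\hat A^m\to A$
ucp. The last inequality therefore passes to the limit. The intervals
$(\sigma,\tau]$ cover $(0,T]$, so $A$ is absolutely continuous. For arbitrary $R$,
\eqref{ab} follows from \eqref{qb} applied to $(1_DY,\int1_DdV)$ with
$D=\{|Y|\le R\}$.
\end{proof}

\section{Representation of stable evaluations by $g$-evaluations}

We can now prove the main result.

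\begin{theorem}\label{main}
A normalized $\R^n$-valued evaluation $\cE$ is stable if and only if there is a
well-posed generator $g$ such that
\[
\cE_{s,t}[X]=\cE^g_{s,t}[X],\qquad0\le s\le t\le T,\quad X\in L^\infty(\cF_t).
\]
This generator is unique, and $\cV(\xi,K)=\cV^g(\xi,K)$ for all data. Moreover,
for $\lambda$-a.e.\ $(\omega,t)$, writing $x=(y,z)$:
\begin{itemize}
\item[\rm(i)] $g(t,x)$ is a single point for all $x$ in a dense $G_\delta$ set;
\item[\rm(ii)] every function $f$ with $f(x)\in g(t,x)$ for all $x$ satisfies
\[
g(t,x)=\bigcap_{\delta>0}\overline{\rm co}\,\{f(x'):|x'-x|<\delta\}
\quad\text{for all }x .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Remark \ref{rem}(ii) shows that $\cE^g$ is stable. Conversely, let $\cE$ be stable.

\medskip\noindent\textbf{Step I. The graph.}
Theorem \ref{ito} associates a triple $(Y,Z,a)$ with each trajectory. The space of
predictable processes is separable for convergence in $\lambda$-measure. By
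stopping, we can choose bounded trajectories whose triples $(Y^j,Z^j,a^j)$,
$j\ge1$, are dense among all triples. We include the zero triple. Put
\[
\Gamma(\omega,t)=\overline{\{(Y_t^j,Z_t^j,a_t^j)(\omega):j\ge1\}},\qquad
g(\omega,t,y,z)=\{a:(y,z,a)\in\Gamma(\omega,t)\}.
\]
Let $Y\in L^\infty_\cF$, and let $V$ be any It\^o process with $dV=-a\,dt+Z\,dB$.
We claim that
\begin{equation}\label{char}
(Y,V)\text{ is a trajectory}\iff a\in g(\cdot,Y,Z)\quad\lambda\text{-a.e.}
\end{equation}
The forward implication follows from density. For the converse, let $D_j^m$ be the
predictable set on which $j$ is the first index with
$|(Y^j,Z^j,a^j)-(Y,Z,a)|<1/m$. By Proposition \ref{semi}, there is a trajectory
starting from $V_0$ which has the $j$th triple on $D_j^m$ for $j\le k$ and the zero
triple elsewhere. Let first $k\to\infty$ and then $m\to\infty$. By dominated
convergence and Lemma \ref{ops}(i), $(Y,V)$ is a trajectory.

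Conditions (A1) and (A3) hold by construction. Condition (A2) holds with
$\alpha^{R+1}$ and $\gamma^{R+1}$, by \eqref{ab}. In particular, outside a null
set, the values of $g$ are compact.

Suppose that convexity of the values fails on a set which is not $\lambda$-null.
By measurable selection there are predictable $(Y,Z,a)$ and $(Y,Z,a')$ in $\Gamma$
whose midpoint is outside $\Gamma$ on a set of positive measure. Replacing both by
zero off a smaller set, we may take them bounded. Use $a$ and $a'$ on alternate
intervals of a uniform partition. By \eqref{char} this gives trajectories. As the
mesh tends to zero, they converge to a pair with triple $(Y,Z,(a+a')/2)$. This
contradicts Lemma \ref{ops}(i) and \eqref{char}.

\medskip\noindent\textbf{Step II. The values are nonempty.}
We use a truncation of the test variables of \cite{BCHMP}. Fix $(y,z)$. Let
$h=T/m$, $t_i=ih$ and
$\tau_i=t_{i+1}\wedge\inf\{t\ge t_i:|B_t-B_{t_i}|\ge h^{1/4}\}$. On $[t_i,t_{i+1}]$
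put
\[
L_t^i=y+z(B_{t\wedge\tau_i}-B_{t_i}),\qquad
W_t^i=\cE_{t,t_{i+1}}[L^i_{t_{i+1}}].
\]
By \eqref{back} and (S1), $|W^i|\le R$ for some $R\ge|y|$ independent of $m$. Let
$Y=W^i$ on $[t_i,t_{i+1})$, and let $V$ start from $0$ and have the increments of
$W^i$ on $[t_i,t_{i+1}]$. By \eqref{rec} and Theorem \ref{stop}, $(Y,V)$ is a
trajectory. Let $(Y,Z,a)$ be its triple.

For $\rho>0$ let $\sigma=T\wedge\inf\{t<T:|Y_t-y|\ge\rho\}$. Let $\tau$ be the
first grid point strictly after $\sigma$, with $\tau=T$ if $\sigma=T$. Put
$J=y-Y_\sigma$ on $\{\sigma<T\}$ and $J=0$ otherwise. Then $\tau-\sigma\le h$ and
$|V_\tau-V_\sigma-J|\le|z|h^{1/4}$. Lemma \ref{ops}(iii) gives
\begin{equation}\label{near}
\rho P(\sigma<T)\le E|J|\to0\qquad(m\to\infty).
\end{equation}

Choose $N$ and $\theta\in\cT$ so that $\int\alpha^Rdt$ and $\gamma^R$ are at most
$N$ on $(0,\theta]$. Let $\rho\le1/(16N)$, and let $m$ be so large that
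$|z|h^{1/4}\le\rho$. Put $\zeta=\sigma\wedge\theta$ and
$\hat z=z\sum_i1_{(t_i,\tau_i]}$. On $\{\zeta>t_i\}$, apply It\^o's formula to
$|W^i-L^i|^2$ on $[t_i,t_{i+1}\wedge\zeta]$. There $|W^i-L^i|\le2\rho$. The
terminal term vanishes unless $t_i<\zeta<t_{i+1}$, which occurs for at most one
$i$. Summing over $i$ and using \eqref{ab}, we find
\[
I:=E\int_0^\zeta|Z-\hat z|^2dt\le4\rho^2+4\rho E\int_0^\zeta|a|dt
\le4\rho^2+4\rho(N+2N|z|^2T+2NI).
\]
As in Lemma \ref{conv}, this yields $I\le C\rho$, with $C$ independent of $m$ and
$\rho$. Also $\lambda(\hat z\ne z)\to0$ as $m\to\infty$. The process
$q=\inf_j(|Y^j-y|+|Z^j-z|)$ is at most $|Y-y|+|Z-z|$ a.e. Letting $m\to\infty$ and
using \eqref{near}, we get
\[
E\int_0^\theta(q^2\wedge1)dt\le2T\rho^2+2C\rho .
\]
Let $\rho\to0$ and then $P(\theta<T)\to0$. We obtain $q=0$ a.e.

Thus, outside one null set, the points $(Y_t^j,Z_t^j)$ approximate every rational
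$(y,z)$, and hence every $(y,z)$. By \eqref{ab} and compactness, all values of $g$
are nonempty there. On a predictable null set containing all exceptional sets, put
$g=\{0\}$. Then $g$ is a generator.

\medskip\noindent\textbf{Step III. Well-posedness and uniqueness.}
By Theorem \ref{stop} and \eqref{char}, $\cV(\xi,K)$ solves \eqref{bsde}. Let $V$
be any solution on $[s,T]$. By \eqref{char},
$((V-K)1_{(s,T]},V_{\cdot\vee s}-V_s)$ is a bounded trajectory. Hence
\[
V_{\cdot\vee s}-V_s=\cV\big(\xi-V_s,\ (K-V_s)1_{(s,T]}\big),
\]
and \eqref{shift} gives $V=\cV(\xi,K)$ on $[s,T]$. With Lemma \ref{ext}, this shows
that $g$ is well posed and $\cV^g=\cV$. By \eqref{back}, $\cE^g=\cE$.

Let $g_1,g_2$ be well posed with $\cE^{g_1}=\cE^{g_2}$. By Remark \ref{rem}(ii) and
continuity, $\cV^{g_1}=\cV^{g_2}$. Take any bounded predictable $(Y,Z,a)$ in the
graph of $g_1$. Stop $V=\int ZdB-\int a\,dt$ when $|V|$ reaches a given level, and
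set the triple equal to zero afterwards. The result solves \eqref{bsde} for $g_1$
with $K=V-Y$, and therefore for $g_2$. Letting the level increase, we get
$a\in g_2(\cdot,Y,Z)$ a.e. By measurable selection, $g_1\subset g_2$ outside a null
set. By symmetry, $g_1=g_2$.

\medskip\noindent\textbf{Step IV. Proof of (i) and (ii).}
Fix $e\in\mathbf Q^n$. The function $l_e(t,x)=\min\{e\cdot a:a\in g(t,x)\}$ is
finite and lower semicontinuous in $x$. Let $u_e$ be its upper semicontinuous
envelope in $x$. We show that, $\lambda$-a.e.,
\begin{equation}\label{min}
\max\{e\cdot a:a\in g(t,x)\}\le u_e(t,x)\quad\text{for all }x .
\end{equation}
For compact $F\subset\R^n$, the set $\{g\cap F\ne\emptyset\}$ is jointly
measurable, since it is given by
$\inf_j\{|x-(Y^j,Z^j)|+{\rm dist}(a^j,F)\}=0$ outside the exceptional set. The
measurable maximum theorem \cite[Theorem 18.19]{AB} therefore gives a jointly
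measurable $f_e(t,x)\in g(t,x)$ with $e\cdot f_e=l_e$.

Take a bounded trajectory $(Y,V)$ with triple $(Y,Z,a)$, the number $R$ of Lemma
\ref{corr}, and an integer $M$. Let $\sigma\le\tau$ be the hitting times, truncated
at $T$, of two consecutive integers by $2\int(\alpha^{R+1}+\gamma^{R+1}M^2)dt$. By
(A2) and \eqref{char}, Lemma \ref{corr} applies to
\[
C(Y',V')=\int_0^\cdot1_{(\sigma,\tau]}1_{\{|Z'|\le M\}}
\big(f_e(t,Y',Z')-a'\big)dt .
\]
It gives trajectories converging to $(Y,V)$ whose triples
$(\hat Y^m,\hat Z^m,\hat a^m)$ satisfy $\hat a^m=f_e(\cdot,\hat Y^m,\hat Z^m)$ on
$(\sigma,\tau]\cap\{|\hat Z^m|\le M\}$. By Lemma \ref{conv} we may pass to a
subsequence along which $(\hat Y^m,\hat Z^m)\to(Y,Z)$ a.e.\ and, almost surely,
$\int\hat a^mdt\to\int a\,dt$ uniformly and $\int_0^T\sup_m|\hat a^m|dt<\infty$.
Fatou's lemma on time intervals gives $e\cdot a\le\limsup_me\cdot\hat a^m$ a.e.
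Hence $e\cdot a\le u_e(\cdot,Y,Z)$ a.e.\ on $(\sigma,\tau]\cap\{|Z|<M\}$. Varying
the interval and $M$, we get this inequality a.e. Apply it to the triples of Step
I. Since $u_e$ is upper semicontinuous, \eqref{min} follows.

Fix $(\omega,t)$ such that \eqref{min} holds for all rational $e$. A finite lower
semicontinuous function is continuous on a dense $G_\delta$ set. At a point of
continuity of all the $l_e$ we have $u_e=l_e$, so \eqref{min} shows that $g(t,x)$
is a single point. This is (i).

The support function at $e$ of the intersection in (ii) is
$\lim_{\delta\to0}\sup_{|x'-x|<\delta}e\cdot f(x')$. It is at least $u_e(t,x)$. By
(A1) and (A2), it is at most the left side of \eqref{min}. So the two compact
convex sets in (ii) have the same support function, and they coincide.
\end{proof}

\begin{corollary}\label{cor}
Let $\cE$ be normalized and stable, with generator $g$.
\begin{itemize}
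\item[\rm(i)] The generator is single valued, and so continuous in $(y,z)$, if and
only if prices determine dividends in the following sense: for all data and all
$Q=\int_0^\cdot\beta\,dt$ with $\beta\in L^\infty_\cF$,
\[
\cV(\xi+Q_T,K+Q)-(K+Q)=\cV(\xi,K)-K\quad\Longrightarrow\quad\beta=0 .
\]
\item[\rm(ii)] Suppose that $\cE_{s,t}[X+c]=\cE_{s,t}[X]+c$ for
$c\in L^\infty(\cF_s)$. Then $\cV(\xi,K)=\cE_{\cdot,T}[\xi]$, so that stability is a
condition on terminal values only, and $g$ does not depend on $y$.
\item[\rm(iii)] If $X_m\in L^\infty(\cF_t)$ and $\cE_{\cdot,t}[X_m]$ converges ucp
on $[0,t]$ to a possibly unbounded process $Y$, then $dY=-a\,dr+Z\,dB$ with
$a\in g(\cdot,Y,Z)$ a.e.\ on $[0,t]$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If the equality holds, the two trajectories have triples $(Y,Z,a-\beta)$ and
$(Y,Z,a)$. For single valued $g$ this forces $\beta=0$. Otherwise, select bounded
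$(Y,Z,a)$ and $(Y,Z,a')$ in $\Gamma$ with $\lambda(a\ne a')>0$, stop them at a high
level as in Step III, and take $\beta=a-a'$.

(ii) The formula follows from \eqref{rec}. Thus $(Y+y,V)$ is a bounded trajectory
whenever $(Y,V)$ is. So $\Gamma$ is a.e.\ invariant under rational, and hence all,
translations in $y$.

(iii) Stop $Y^m=\cE_{\cdot,t}[X_m]$ at $t$, or earlier if $|Y|$ reaches a level
$R$ or $|Y^m-Y|$ reaches $1$. Apply Lemma \ref{ops}(i) and \eqref{char}, and let
$R\to\infty$.
\end{proof}

The following examples, in which $n=d=1$, show that the form of Theorem \ref{main}
is forced.

\begin{example}[Set values cannot be avoided]\label{ex1}
Let $\theta=\inf\{t:B_t=1\}$. For $t>\theta$ let $g(t,z)=\{0\}$, and for
$t\le\theta$ let
\[
g(t,z)=\{0\}\ \text{ if }z<1,\qquad g(t,1)=[0,1],\qquad
g(t,z)=\{1\}\ \text{ if }z>1 .
\]
We first show that $g$ is well posed. Let
$g_k(t,z)=1_{\{t\le\theta\}}\min\{1,k(z-1)^+\}$, and write $\cE^\nu$ for the
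$g$-expectation with generator $\nu|z|$. Fix $\eps>0$. Let $V,V'$ be bounded
solutions on $[s,T]$ with terminal values $\xi,\xi'$, each for $g$ or for some
$g_k$ with $k\ge2/\eps$. Where $a>a'$, we have $t\le\theta$, $Z\ge1$ and
$Z'\le1+\eps/2$. Hence
\[
a-a'\le\frac2\eps\,\big|Z-Z'+\eps1_{\{t\le\theta\}}\big| .
\]
Apply the Lipschitz comparison theorem to $V-V'+\eps(B_{\cdot\wedge\theta}-1)$,
whose terminal value is at most $\xi-\xi'$. We get
\begin{equation}\label{exest}
V_t-V'_t\le\cE^{2/\eps}_{t,T}[\xi-\xi']+\eps(1-B_{t\wedge\theta}).
\end{equation}
This gives uniqueness, monotonicity and continuous dependence. All solutions are
bounded by $\|\xi\|_\infty+T$. For existence, \eqref{exest} shows that the
solutions $V^k$ for $g_k$ converge uniformly in $L^2$. By It\^o's formula, $Z^k$
converges in $L^2(\lambda)$ to some $Z$. Any weak limit $a$ of $g_k(\cdot,Z^k)$
then satisfies $a\in g(\cdot,Z)$.

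Thus $\cE^g$ is stable, monotone and translation invariant. As $0\le a\le|Z|$,
\[
E[X|\cF_s]\le\cE^g_{s,t}[X]\le\cE^1_{s,t}[X].
\]
Suppose that a jointly measurable function $f(\omega,t,y,z)$ gave the drift of
every $\cE^g_{\cdot,T}[\xi]$. Let $\tau=T\wedge\inf\{t:|B_t|=1\}$. For $c\in\R$ and
$u\in\{0,1\}$, the process $c+B_{t\wedge\tau}-u(t\wedge\tau)$ is a bounded solution
for $g$. So, for each $c$, $f(t,c+B_t-ut,1)=u$ a.e.\ on $(0,\tau]$. By Fubini's
theorem, $f(t,y,1)$ equals both $0$ and $1$ for almost every $(\omega,t,y)$ with
$t\le\tau$, which is absurd. The same solutions show that $\cE^g$ is not strictly
monotone.
\end{example}

\begin{example}[Both features of (S2) are needed]\label{ex2}
(i) Let $c$ be a nonconstant, continuous, nondecreasing singular function, and put
$\cE_{s,t}[X]=e^{c(s)-c(t)}E[X|\cF_s]$. For step data,
\[
\cV_t(\xi,K)=E\Big[e^{c(t)-c(T)}\xi+\int_t^Te^{c(t)-c(r)}K_r\,dc(r)\Big|\cF_t\Big].
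\]
So (S1) holds, and (S2) holds if the $K^m$ converge uniformly, in particular if
$K^m=0$. But $\cE_{\cdot,T}[1]$ is not an It\^o process.

(ii) Let $\theta$ be as in Example \ref{ex1} and $A=\{\theta>T\}$. Put
$\cE_{s,t}[X]=E[X|\cF_s]$ on $\{\theta\le s\}$, and
$\cE_{s,t}[X]=E[X1_A|\cF_s]/P(A|\cF_s)$ on $\{\theta>s\}$. This is a linear,
monotone, translation invariant evaluation. It satisfies (S1), and the convergence
in (S2) holds at each fixed time. But $\cE_{s,T}[1_A]=1_{\{\theta>s\}}$ has no
continuous version.
\end{example}

\section{Representation under domination with two moduli}

In this section $n=1$, and an \emph{$\cF$-evaluation} is a monotone system
$\cE_{s,t}:L^2(\cF_t)\to L^2(\cF_s)$ satisfying the axioms of Definition
\ref{eval}. Stability is not assumed. Solutions of BSDEs are now continuous, with
$E[\sup_t|Y_t|^2+\int|Z|^2dt]<\infty$.

Let $\phi_1,\phi_2:\R_+\to\R_+$ be continuous, nondecreasing and subadditive, with
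$\phi_i(0)=0$. For $x=(y,z)$ put
\[
\psi(x)=\phi_1(|y|)+\phi_2(|z|),\qquad
\psi_k(x)=\sup_{x'}\{\psi(x')-k|x-x'|\}.
\]
For large $k$, $\psi_k$ is Lipschitz and $\psi\le\psi_k\le\psi+\eps_k$, where
$\eps_k=\psi_k(0)\to0$. By Lepeltier and San Mart\'{\i}n \cite{LS}, the
$\cE^{\psi_k}_{s,t}[X]$ decrease to the maximal solution $\bar\cE^\psi_{s,t}[X]$ of
the BSDE with generator $\psi$. This BSDE may have several solutions, so the
weakest reading of the condition in \cite[Remark 6.5(iii)]{ZL} is
\begin{equation}\label{dom2}
\cE_{s,t}[X]-\cE_{s,t}[X']\le\bar\cE^\psi_{s,t}[X-X'],\qquad
s\le t,\quad X,X'\in L^2(\cF_t).
\end{equation}
We say that a predictable function $g$ \emph{represents} $\cE$ if every
$\cE_{\cdot,t}[X]$ has a version solving the BSDE on $[0,t]$ with generator $g$ and
terminal value $X$.

\begin{theorem}\label{two}
A normalized $\cF$-evaluation satisfies \eqref{dom2} if and only if it is
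represented by a function $g$ such that, $\lambda$-a.e.,
\begin{equation}\label{mod}
g(t,0)=0,\qquad|g(t,x)-g(t,x')|\le\psi(x-x')\quad\text{for all }x,x' .
\end{equation}
This function is unique. The map $\cE\mapsto g$ is injective on this class of
evaluations if and only if $\int_{0+}du/\phi_1(u)=\infty$, and in that case the
BSDE has a unique solution.
\end{theorem}

The case $\phi_1(u)=\mu u$ is \cite[Theorem 6.1]{ZL}. Uniqueness of solutions under
the integral condition is known (see \cite{FJD}); we include the short argument.

\begin{proof}
Assume \eqref{dom2}, and fix $h=\psi_k$. For $X\in L^2(\cF_{s+\delta})$ and
$\bar X=E[X|\cF_s]$, the standard estimate for Lipschitz BSDEs, applied after
subtracting $\bar X$, gives
\begin{equation}\label{std}
\|\cE^h_{s,s+\delta}[X]-\bar X\|_2
\le C\delta(1+\|X\|_2)+C\sqrt\delta\,\|X-\bar X\|_2 .
\end{equation}

\noindent\textbf{Step I.} Let $Y=\cE_{\cdot,t}[X]$. By \eqref{dom2} and
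normalization,
\[
-\cE^h_{s,s'}[-Y_{s'}]\le Y_s\le\cE^h_{s,s'}[Y_{s'}],\qquad s\le s'\le t .
\]
In particular $\sup_s\|Y_s\|_2<\infty$. For the dyadic partition of $[0,t]$ with
mesh $\delta$, write $Y_{t_{i+1}}-Y_{t_i}=b_i+m_i$, where $b_i$ is the conditional
expectation of the increment given $\cF_{t_i}$. By \eqref{std},
$\|b_i\|_2\le C\delta+C\sqrt\delta\|m_i\|_2$. Hence
\[
\sum_i\|m_i\|_2^2=\sum_i\big(\|Y_{t_{i+1}}\|_2^2-\|Y_{t_i}+b_i\|_2^2\big)
\le C+C\sum_i\|b_i\|_2\le C+C\Big(\sum_i\|m_i\|_2^2\Big)^{1/2}.
\]
So the processes $-\delta^{-1}\sum_ib_i1_{(t_i,t_{i+1}]}$ are bounded in
$L^2(\lambda)$. A weak limit $a$ satisfies $Y_s=E[X+\int_s^ta_rdr|\cF_s]$ for
dyadic $s$. This extends to all $s$, because \eqref{std} gives
$E[Y_{s'}|\cF_s]\to Y_s$ as $s'\downarrow s$. By martingale representation,
$dY=-a\,dr+Z\,dB$ with $Z\in L^2(\lambda)$. Extend $(Y,Z,a)$ by zero after $t$.

\medskip\noindent\textbf{Step II.} Take two such triples, and work before the
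smaller terminal time. Put $D=Y-Y'$ and $\beta=h(D,Z-Z')-(a-a')$. By \eqref{dom2}
and linearization,
\[
0\le\cE^h_{s,s'}[D_{s'}]-D_s=E\Big[\int_s^{s'}\Theta_r\beta_rdr\Big|\cF_s\Big],
\]
where $\Theta$ solves a linear SDE with bounded coefficients and $\Theta_s=1$. Thus
$\|\Theta_r-1\|_2\le C\sqrt{s'-s}$. Summing over fine partitions, we get
$E[1_A\int_s^{s'}\beta_rdr]\ge0$ for all $s\le s'$ and $A\in\cF_s$. So $\beta\ge0$
a.e. Let $k\to\infty$ and interchange the triples. After the smaller terminal
time, compare with the zero triple. This gives
\begin{equation}\label{pair}
|a-a'|\le\psi(Y-Y',Z-Z')\qquad\lambda\text{-a.e.}
\end{equation}
Choose a sequence $(Y^j,Z^j,a^j)$ of such triples which is dense in measure and
contains zero. Following McShane \cite{Mc}, define, outside a null set,
\[
g(t,y,z)=\inf_j\{a_t^j+\psi(y-Y_t^j,z-Z_t^j)\}.
\]
By \eqref{pair} and subadditivity, $g$ satisfies \eqref{mod} and
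$g(\cdot,Y^j,Z^j)=a^j$. By density, $g$ represents $\cE$. Conversely, if a function
satisfying \eqref{mod} represents $\cE$, comparison with each $\psi_k$ gives
\eqref{dom2}.

\medskip\noindent\textbf{Step III.} Let
$Y=\cE_{\cdot,s+\delta}[y+z(B_{s+\delta}-B_s)]$. Since $g$ has linear growth, the
standard estimate for $Y-y-z(B-B_s)$ gives
\[
E\int_s^{s+\delta}(|Y-y|^2+|Z-z|^2)dr\le C\delta^2 .
\]
Concatenating over a uniform partition, we obtain pairs $(Y,Z)$ which converge to
$(y,z)$ in $L^2(\lambda)$ as $\delta\to0$. Any two representing functions agree
along these pairs. If both satisfy \eqref{mod}, they agree a.e.\ at every rational
$(y,z)$, and therefore coincide.

\medskip\noindent\textbf{Step IV.} The difference of two solutions with the same
terminal value is at most $u_k=\cE^{\psi_k}_{\cdot,t}[0]$. This function is
deterministic and nonnegative, with $u_k(t)=0$ and $-u_k'\le\phi_1(u_k)+\eps_k$. If
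$\int_{0+}du/\phi_1(u)=\infty$, then $u_k\to0$. So solutions are unique, and $g$
determines $\cE$.

If the integral converges, take $g(y)=\phi_1((y-1)^+)$. Its minimal and maximal
solutions \cite{LS} define two normalized $\cF$-evaluations. Indeed, monotonicity,
the 0-1 law and normalization pass to the limit from the Lipschitz approximations,
which vanish at $0$ for large $k$. Consistency follows from extremality, since
solutions can be restricted and concatenated. The two evaluations differ, because
the terminal value $1$ admits the solutions $1$ and $1+w(T-t)$, where
$\int_0^{w(s)}du/\phi_1(u)=s$.
\end{proof}

\begin{remark}
Theorem \ref{main} identifies stable evaluations with well-posed generators. It
does not decide which generators are well posed; for $n\ge2$, that question
contains the solvability problem for quadratic BSDE systems.
\end{remark}

\end{document}
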